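\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ex}{ex}

\title[Running times for bipartite infection rules]{Running times for bipartite infection rules in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{05C35, 60K35}
\keywords{Graph bootstrap percolation, maximum running time}

\begin{document}

\begin{abstract}
In the $H$-bootstrap process, an edge is added to a graph whenever it completes a copy of $H$. The largest number of steps for which this can continue on $n$ vertices is denoted by $M_H(n)$. It is shown that $M_H(n)=\Theta(n^{3/2})$ when $H$ is either $K_{3,3}$ or the $3$-dimensional cube, for which the previous upper bounds were $O(n^{5/3})$ and $O(n^{8/5})$. For every $s\geq 3$, the upper bound for $K_{s,s}$ is lowered from $O(n^{2-1/s})$ to $O(n^{2-1/(s-1)})$. These bounds are cases of a general theorem, proved by following the growth of complete bipartite subgraphs under $r$-neighbour bootstrap percolation. The lower bound for $K_{3,3}$ comes from a construction in a finite affine plane.
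\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graph bootstrap percolation models an infection that spreads along the edges of a complete graph. It was introduced by Bollob\'as~\cite{Bol68} under the name of weak saturation, and was given its present name by Balogh, Bollob\'as, and Morris~\cite{BBM12}. This paper concerns how long the infection can go on spreading when the rule is given by a bipartite graph.

Fix a graph $H$. Given a graph $G$, set $G_0=G$ and for $t\geq 1$ define
\[
G_t=G_{t-1}\cup\{e \mid e \text{ lies in a copy of } H \text{ in } G_{t-1}+e\},
\]
where $e$ ranges over the pairs of vertices of $G$. The sequence $(G_t)$ is the \emph{$H$-process} on $G$ and the edges of $G_t\setminus G_{t-1}$ are said to be \emph{added at time $t$}. The \emph{running time} of the process is the least $t$ with $G_t=G_{t+1}$. Bollob\'as (see~\cite{BPRS17}) asked for the largest running time among graphs on $n$ vertices, which is denoted by $M_H(n)$.

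The first results were for cliques. Bollob\'as, Przykucki, Riordan, and Sahasrabudhe~\cite{BPRS17} and, independently, Matzke~\cite{Mat15} showed that $M_{K_4}(n)=n-3$. Balogh, Kronenberg, Pokrovskiy, and Szab\'o~\cite{BKPS19} proved that $M_{K_s}(n)=\Theta(n^2)$ for $s\geq 6$ and that $M_{K_5}(n)\geq n^{2-o(1)}$. Recently, Liu, Nie, Piga, and Sch\"ulke~\cite{LNPS26} showed that, for every edge $e$ of $H$,
\begin{equation}\label{eq:density}
M_H(n)\leq \big(\pi(H-e)+o(1)\big)\binom{n}{2},
\end{equation}
where $\pi$ is the Tur\'an density. When $H$ is bipartite, this says only that $M_H(n)=o(n^2)$.

Bipartite rules were studied by Fabian, Morris, and Szab\'o~\cite{FMS3}, whose work is surveyed in~\cite{FMS26}. Choosing one new edge from every second step of the process gives an $H$-free graph, and so, as they observed,
\begin{equation}\label{eq:turan}
M_H(n)=O(\ex(n,H)).
\end{equation}
By the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}, this gives $M_{K_{s,s}}(n)=O(n^{2-1/s})$. For $K_{3,3}$ and the cube $Q_3$, their constructions together with \eqref{eq:turan} and the bound of Erd\H{o}s and Simonovits~\cite{ES70} on $\ex(n,Q_3)$ give
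\[
n^{3/2-o(1)}\leq M_{K_{3,3}}(n)\leq O(n^{5/3}) \quad\text{and}\quad \Omega(n^{3/2})\leq M_{Q_3}(n)\leq O(n^{8/5}).
\]
The main result of this paper closes both gaps.

\begin{theorem}\label{thm:main}
If $H$ is $K_{3,3}$ or $Q_3$, then $M_H(n)=\Theta(n^{3/2})$.
\end{theorem}

The exponent in the upper bound is also lowered for all larger balanced complete bipartite graphs.

\begin{theorem}\label{thm:kss}
For every $s\geq 3$, $M_{K_{s,s}}(n)=O(n^{2-1/(s-1)})$.
\end{theorem}

The upper bounds in both theorems follow from one statement. A \emph{bipartite $r$-tree} is a graph built as follows from copies of $K_{r,r}$, called its \emph{cells}. Begin with one cell. At each stage, choose an existing cell and a vertex $z$ in it, and add a new vertex $w$ joined to the $r$ neighbours of $z$ in that cell. The chosen cell with $w$ in place of $z$ is the new cell.

\begin{theorem}\label{thm:general}
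Let $r\geq 1$, let $T$ be a bipartite $r$-tree and let $u$ and $v$ be vertices in different parts of $T$. If $H$ is a subgraph of $T+uv$ that contains the edge $uv$, then $M_H(n)=O(n^{2-1/r})$.
\end{theorem}

\begin{corollary}\label{cor:cycle}
Let $H$ be a bipartite graph with at least one edge. If deleting at most $r-1$ vertices from each part of $H$ leaves a graph with at most one cycle, then $M_H(n)=O(n^{2-1/r})$.
\end{corollary}

The hypothesis of Theorem~\ref{thm:general} concerns $H-uv$ rather than $H$, so the theorem can be viewed as a bipartite counterpart of \eqref{eq:density}. The implied constants depend on $T$ and have not been optimized.

The proof adapts the method that Gunderson~\cite{Gun17} used for a different process. In \emph{$r$-neighbour bootstrap percolation}~\cite{CLR79}, it is the vertices that are infected, and at each step every vertex with at least $r$ infected neighbours becomes infected. Gunderson determined the minimum degree that forces a large graph to have a set of $r$ vertices that infects all others. Her argument plays two counts against each other. A vertex outside a closed set has at most $r-1$ neighbours in it, which restricts what a closed set can be. On the other hand, counting stars gives a copy of $K_{r,r-1}$, from which an infection is certain to spread.

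The same two counts are used here. In the $H$-process, a large complete bipartite subgraph grows by the $r$-neighbour rule. Hence, if an edge $xy$ is still absent, then $x$ has at most $r-1$ neighbours in each such subgraph that contains $y$ and was formed a step earlier. On the other hand, when the added edges are numerous, a typical one joins a copy of $K_{r,r-1}$ to a further vertex in many different ways. The first fact shows that these copies lie in different complete bipartite subgraphs, each of which is then forced to merge with another. As there can be at most $n^r$ mergers in all, the number of stars is bounded.

The following notation is used. For a partition of the vertices of $G$ into sets $X$ and $Y$, the graph of all edges of $G$ between $X$ and $Y$ is $G[X,Y]$. When $H$ is edge-transitive, $H^-$ is the graph obtained by deleting one edge. A binomial coefficient $\binom{a}{b}$ is $0$ whenever $a<b$.

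The paper is arranged as follows. Section~\ref{sec:construction} contains the constructions for the lower bounds in Theorem~\ref{thm:main}. In Section~\ref{sec:blocks}, it is shown how large complete bipartite subgraphs appear, grow and merge. In Section~\ref{sec:structure}, the mergers are counted and the upper bounds are proved. Some open problems are collected in Section~\ref{sec:open}.

\section{Graphs with long running times}\label{sec:construction}

In this section, $H$ is either $K_{3,3}$ or $Q_3$. The constructions use the method of chains from~\cite{BPRS17,BKPS19,FMS3}. A \emph{chain} of length $\ell$ is a sequence $H_1,\ldots,H_\ell$ of copies of $H$, together with distinct \emph{marked} edges $e_0,e_1,\ldots,e_\ell$ such that $H_i$ contains $e_{i-1}$ and $e_i$. A collection of chains is \emph{clean} if the union $G$ of all its copies is bipartite and
\begin{enumerate}[(C1)]
\item a marked edge $e_i$ lies in no copy in the collection other than the copies $H_i$ and $H_{i+1}$ of its own chain, and
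\item every copy of $H^-$ in $G$ is a subgraph of a copy in the collection.
\end{enumerate}
The first lemma is a version of the linking argument in~\cite{BKPS19,FMS3}.

\begin{lemma}\label{lem:chains}
Suppose that there is a clean collection of $k$ chains, of total length $\ell$, whose union has $N$ vertices. Then $M_H(n)\geq \ell$ for every $n\geq N+80k$.
\end{lemma}

\begin{proof}
Order the chains. Join the last marked edge $f_0$ of each chain to the first marked edge $f_{10}$ of the next by a \emph{link}: a chain $L_1,\ldots,L_{10}$ with marked edges $f_0,\ldots,f_{10}$, in which $f_{i-1}$ and $f_i$ are disjoint. All vertices of the link other than the ends of $f_0$ and $f_{10}$ are new, and a new vertex lies in two of the copies only if it is an end of some $f_i$. Identify the ends of $f_{10}$ in the order that keeps the graph bipartite. The result is a single chain satisfying (C1), whose union $G'$ has at most $N+80k$ vertices.

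To check (C2), let $J$ be a copy of $H^-$ in $G'$. If $J$ has no new vertex, there is nothing to prove. Note that $J-V(f)$ is connected for every edge $f$ of $G'$. Indeed, $H$ is $3$-connected, and deleting one vertex from each part of $H$ leaves a $4$-cycle, a $6$-cycle or a $2\times 3$ grid, each of which is $2$-edge-connected.

Suppose that $J$ contains a new vertex of the link $L_1,\ldots,L_{10}$. As $J$ has at most $8$ vertices, it is disjoint from some $f_i$ with $1\leq i\leq 9$. By symmetry, assume that the new vertex is in $L_1\cup\cdots\cup L_i$, and let $j\leq i$ be largest such that $J$ meets $V(L_j)\setminus V(f_{j-1})$. In $G'-V(f_i)$, the ends of $f_{j-1}$ separate the other vertices of $L_j\cup\cdots\cup L_i$ from the rest of the graph. Since $J-V(f_{j-1})$ is connected and $j$ is largest, $J\subseteq L_j$.

Now write the single chain as $H_1,\ldots,H_{\ell'}$, with marked edges $e_0,\ldots,e_{\ell'}$, where $\ell'\geq\ell$. Let $G_0$ be $G'-\{e_1,\ldots,e_{\ell'}\}$, with isolated vertices added to make $n$ in all. Suppose that $G_t=G_0+\{e_1,\ldots,e_t\}$ for some $t<\ell'$. Since $H$ is cubic, there is only one way to complete a copy of $H^-$ to a copy of $H$. By (C2), an edge added at time $t+1$ is then the only edge missing from some $H_i$. By (C1), $H_i$ is missing no edges if $i\leq t$, only $e_{t+1}$ if $i=t+1$, and two edges if $i\geq t+2$. Thus $G_{t+1}=G_t+e_{t+1}$ and, by induction, the running time is at least $\ell'$.
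\end{proof}

The construction for $K_{3,3}$ begins with systems of triangles in an affine plane, in the spirit of the triple systems of girth five of Lazebnik and Verstra\"ete~\cite{LV03}.

Let $q$ be an odd power of $5$, let $g$ generate the multiplicative group of $\mathbb{F}_q$ and let $P$ be the set of non-zero fourth powers. Say that $m\neq 0$ has \emph{colour} $j\in\mathbb{Z}_4$ if $m\in g^jP$. Since $q\equiv 5\pmod 8$, the element $-1$ has colour $2$. In particular, an element is determined by its square and its colour.

A \emph{point} is a pair $(a,b)\in P\times\mathbb{F}_q$. A \emph{line} is a pair $[m,c]$ with $m,c\in\mathbb{F}_q$ and $m\neq0$. It has the colour of its slope $m$, and it passes through $(a,b)$ if $b=ma+c$. Two points lie on at most one common line and two lines have at most one common point. For a point $x=(a,b)$ and $i\in\mathbb{Z}_{q-1}$, let $y_i(x)$ be the line through $x$ whose slope is $g^i$ if $i$ is even and $g^ia$ if $i$ is odd. This lists each line through $x$ exactly once, and $y_i(x)$ has colour $i$ modulo $4$.

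For $j\in\mathbb{Z}_4$, let $\Lambda_j$ be the union of the triangles $\{x,y_i(x),y_{i+1}(x)\}$ over all points $x$ and all $i\equiv j\pmod 4$. This graph is tripartite, its parts being the points, the lines of colour $j$ and the lines of colour $j+1$. Write $y\to y'$ if $y=y_i(x)$ and $y'=y_{i+1}(x)$ for some $x$ and $i$.

\begin{lemma}\label{lem:triangles}
For each $j\in\mathbb{Z}_4$, the following hold.
\begin{enumerate}[(a)]
\item Adjacent vertices of $\Lambda_j$ have exactly one common neighbour.
\item Any two vertices of $\Lambda_j$ have at most two common neighbours.
\item For lines $y$ of colour $j$ and $y''$ of colour $j+2$, there are at most two lines $y'$ with $y\to y'\to y''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since two lines have at most one common point, every triangle in $\Lambda_j$ is one of those in the definition. Each edge determines both $x$ and $i$, which proves (a).

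Suppose that $[m,c]\to[m',c']$, where $m$ has colour $j$, and let $(a,b)$ be the common point. Then $c'-c=a(m-m')$. Also, $a=m'/(gm)$ if $j$ is even and $a=gm/m'$ if $j$ is odd. Hence,
\begin{equation}\label{eq:arrow}
c'-c=
\begin{cases}
g^{-1}\left(m'-m'^2/m\right) &\text{if $j$ is even},\\
g\left(m^2/m'-m\right) &\text{if $j$ is odd}.
\end{cases}
\end{equation}

For (b), two points, or two lines of different colours, have at most one common neighbour. Consider next a point $(a,b)$ and a line. A common neighbour is a line through $(a,b)$, and so is determined by its slope. Substitute $c'=b-m'a$ or $c=b-ma$ into \eqref{eq:arrow}, according to which of the two lines is unknown, and clear denominators. As $a\neq 0$, the result is in each case an equation of degree exactly $2$ in the unknown slope. There are thus at most two common neighbours.

It remains to consider two lines of the same colour. They have at most one common point, so it suffices to show that at most one line is adjacent to both. If such a line exists, then their slopes $m_1$ and $m_2$ are different, by \eqref{eq:arrow}, and so $m_1^2\neq m_2^2$. Let $w$ be the slope of a line adjacent to both. Subtracting the two instances of \eqref{eq:arrow} determines either $w^2(1/m_1-1/m_2)$ or $(m_1^2-m_2^2)/w$. Since the colour of $w$ is known, this determines $w$, and then \eqref{eq:arrow} determines the line.

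For (c), write the three lines as $[m,c]$, $[m',c']$ and $[m'',c'']$. Adding two instances of \eqref{eq:arrow} gives
\[
c''-c=
\begin{cases}
\left(\dfrac{g}{m''}-\dfrac{1}{gm}\right)m'^2+\left(\dfrac1g-g\right)m' &\text{if $j$ is even},\\[3mm]
\dfrac{g^2m^2-m''^2}{gm'}+\dfrac{m''}{g}-gm &\text{if $j$ is odd}.
\end{cases}
\]
In the first case, the coefficient of $m'$ is not zero. In the second, $m''\neq\pm gm$, since $m''$ has colour $j+2$ while $\pm gm$ have colours $j\pm1$. In both cases, there are at most two values of $m'$, and each determines $c'$.
\end{proof}

\begin{theorem}\label{thm:const-k33}
If $q$ is an odd power of $5$ and $n\geq 25q^2$, then
\[
M_{K_{3,3}}(n)\geq \tfrac14 q(q-1)(q-2).
\]
\end{theorem}

\begin{proof}
For each $j\in\mathbb{Z}_4$ and each vertex $z$ of $\Lambda_j$, take a \emph{left} vertex $\lambda_j(z)$ and a \emph{right} vertex $\mu_j(z)$, both said to be \emph{of type $j$}. For each point $x$, identify the four vertices $\lambda_j(x)$ as one vertex $\lambda(x)$. For each line $y$, identify the two vertices $\mu_j(y)$ as one vertex $\mu(y)$. Every other vertex has only one type, and there are fewer than $5q^2$ vertices in all.

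For a point $x$ and $i\in\mathbb{Z}_{q-1}$, let $j$ be $i$ modulo $4$. Let $H_i(x)$ be the copy of $K_{3,3}$ that joins $\lambda_j(z)$ to $\mu_j(z')$ for all $z,z'\in\{x,y_i(x),y_{i+1}(x)\}$, and let $G^*$ be the union of these copies. The only edges that come from two types are the edges $\lambda(x)\mu(y)$ with $x$ on $y$, and each of these comes from both types of $\mu(y)$. Thus, $\lambda_j(z)$ and $\mu_j(z')$ are adjacent in $G^*$ exactly when $z$ and $z'$ are equal or adjacent in $\Lambda_j$. By Lemma~\ref{lem:triangles}(a) and (b), this gives the following.
\begin{itemize}
\item[($*$)] Two vertices of type $j$ on the same side have at most two common neighbours of type $j$, unless they lie in a copy $H_i(x)$ with $i\equiv j\pmod 4$. In that case, their common neighbours of type $j$ form the other side of the copy.
\end{itemize}

First, we show that two left vertices with at least three common neighbours lie in some $H_i(x)$, and that their common neighbours form its right side. Two vertices $\lambda(x)$ and $\lambda(x')$ have at most one common neighbour. If the two vertices share a type $j$ and are not both of this form, then one of them has only neighbours of type $j$, and ($*$) applies. Otherwise, they are $\lambda_j(y)$ and $\lambda_{j'}(y'')$ for lines $y$ and $y''$ and $j\neq j'$. A common neighbour has both types, so it may be assumed that $j'=j+1$ and that every common neighbour is $\mu(y')$ for a line $y'$ of colour $j+1$. If $y$ or $y''$ has colour $j+1$, then $y'$ must be that line. If neither does, then $y\to y'\to y''$, and by Lemma~\ref{lem:triangles}(c) there are at most two common neighbours.

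Next, consider two right vertices of a copy $H_i(x)$ with $i\equiv j\pmod 4$. Either one of them is $\mu_j(x)$, or they come from lines of colours $j$ and $j+1$. In both cases, all of their common neighbours have type $j$ and so, by ($*$), lie in $H_i(x)$.

Now let $J$ be a copy of $K_{3,3}^-$ in $G^*$. Two of its left vertices are adjacent to all three of its right vertices, so these five vertices lie in some $H_i(x)$. The remaining vertex has two neighbours on the right side of $H_i(x)$, and hence $J\subseteq H_i(x)$.

For each point $x$, take the chain $H_0(x),\ldots,H_{q-3}(x)$ with marked edges $\lambda(x)\mu(y_i(x))$ for $0\leq i\leq q-2$. Condition (C1) holds, as such an edge lies only in $H_{i-1}(x)$ and $H_i(x)$. Each unused copy $H_{q-2}(x)$ has two edges $\lambda_j(y)\mu(y')$ with $y$ and $y'$ distinct lines, and these lie in no other copy. The union of the chains therefore contains no $K_{3,3}^-$ inside an unused copy, and (C2) holds. There are $q(q-1)/4$ chains, each of length $q-2$, and the result follows from Lemma~\ref{lem:chains}.
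\end{proof}

The lower bound for the cube is due to Fabian, Morris, and Szab\'o~\cite{FMS3}. A short proof, using the ladder arrangement of chains from~\cite{BKPS19,FMS3}, is included so that Theorem~\ref{thm:main} is proved in full.

\begin{theorem}\label{thm:const-cube}
$M_{Q_3}(n)=\Omega(n^{3/2})$.
\end{theorem}

\begin{proof}
A \emph{necklace} has vertices $a_i,b_i,c_i$ for $i\in\mathbb{Z}$, and is the union of the $4$-cycles $a_ib_ia_{i+1}c_i$, called \emph{beads}. Take two disjoint necklaces. For a vertex $z$ of the first, let $z+s$ be the vertex of the second with the same letter and with its index increased by $s$. Let $\Sigma\subseteq[N]$ be a Sidon set of multiples of $3$ with $|\Sigma|=\Omega(\sqrt N)$, which exists by~\cite{ET41}. That is, $s_1+s_3=s_2+s_4$ holds in $\Sigma$ only if $\{s_1,s_3\}=\{s_2,s_4\}$.

For $0\leq i<N$ and $s\in\Sigma$, let $Q(i,s)$ be the cube formed by bead $i$ of the first necklace, bead $i+s$ of the second, and the four \emph{rungs} of \emph{slope} $s$ that join each $z$ in the first bead to $z+s$. Two of these cubes share at most four vertices. For each $s$, the cubes $Q(0,s),\ldots,Q(N-1,s)$ form a chain, whose marked edges are the rungs of slope $s$ at $a_0,\ldots,a_N$. The union $G$ of these chains is bipartite, has $O(N)$ vertices and satisfies (C1).

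Consider a $4$-cycle in $G$. It cannot have four rungs, since $\Sigma$ is a Sidon set. If it has two rungs, then their slopes differ by at most $2$ and so are equal. The cycle is then a \emph{square} $z,z',z'+s,z+s$, in which the rungs are opposite edges. If it has no rungs, then it is a bead.

Let $J$ be a copy of $Q_3^-$ in $G$, and let $ww'$ be the edge of $J$ antipodal to the missing one. All three faces at $w$ are present in $J$. Of the three edges at $w$, at most one is a rung, since no $4$-cycle contains two adjacent rungs. They cannot all be necklace edges, since any two would then lie in a bead and the beads are edge-disjoint. Hence, the faces at $w$ are one bead and two squares of the same slope, and all three lie in one cube $Q(i,s)$. The same is true of the faces at $w'$. These two cubes share six vertices and so are equal. Since the faces at $w$ and $w'$ cover $J$, condition (C2) holds. The total length of the chains is $N|\Sigma|$, and Lemma~\ref{lem:chains} completes the proof.
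\end{proof}

\section{Complete bipartite subgraphs with large closure}\label{sec:blocks}

For the rest of the paper, fix $r$, $T$, $u$, $v$ and $H$ as in Theorem~\ref{thm:general}, and set $h=|V(T)|\geq 2r$. In this section, $(G_t)$ is any $H$-process and $(X,Y)$ is any partition of its vertices. An \emph{$r$-set} is a set of $r$ vertices contained in $X$ or in $Y$. A \emph{cell} of a graph is a copy of $K_{r,r}$ in it with one side in $X$ and the other in $Y$. A set $W$ is a \emph{block at time $t$} if $W\cap X$ and $W\cap Y$ each have at least $h$ vertices and $G_t$ contains every edge between them.

The following lemma is the link between the $H$-process and $r$-neighbour bootstrap percolation.

\begin{lemma}\label{lem:absorb}
Let $W$ be a block at time $t$.
\begin{enumerate}[(a)]
\item If a vertex $z$ has at least $r$ neighbours in $W$ in the graph $G_t[X,Y]$, then $W\cup\{z\}$ is a block at time $t+1$.
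\item The set infected after $j$ steps of $r$-neighbour bootstrap percolation on $G_t[X,Y]$, started from $W$, is a block at time $t+2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices of $T$ in the order of their creation, so that each has at most $r$ earlier neighbours. The last vertex $w$ that is not isolated in $H$, among the vertices of $H$, has degree between $1$ and $r+1$ in $H$.

For (a), suppose by symmetry that $z\in X\setminus W$, and let $y\in W\cap Y$ be a non-neighbour of $z$ in $G_t$. Map $w$ to $z$, one neighbour of $w$ to $y$, and the other neighbours of $w$ to distinct neighbours of $z$ in $W\cap Y$. As $H$ is bipartite with at most $h$ vertices, this extends to an embedding of $H$ in $G_t+zy$ with all other vertices in $W$. Thus, $zy$ is added at time $t+1$.

For each step in (b), apply (a) first to all of the newly infected vertices in $X$, and then to all of those in $Y$.
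\end{proof}

Blocks that are joined by cells merge in bounded time, provided that they are arranged in a star.

\begin{lemma}\label{lem:merge}
Let each of $W_0,W_1,\ldots,W_k$ be either an $r$-set or a block at time $t$, with at least one being a block. Suppose that, for every $i\geq1$, some cell of $G_t$ has one side in $W_0$ and the other in $W_i$. Then $W_0\cup\cdots\cup W_k$ is contained in a block at time $t+12$.
\end{lemma}

\begin{proof}
Run $r$-neighbour bootstrap percolation on $G_t[X,Y]$. Once one side of a cell is infected, the other side is infected one step later. Once an $r$-set in a block is infected, the whole block is infected two steps later. Hence, the infection passes from $W_0$ to $W_i$, or from $W_i$ to $W_0$, within three steps. Starting from one of the blocks, all of the sets are infected within six steps, and Lemma~\ref{lem:absorb}(b) applies.
\end{proof}

It remains to find blocks in the first place. Call a non-empty family of cells \emph{rich} if, whenever one vertex is removed from a member, the remaining $2r-1$ vertices lie in at least $h^2$ members. Passing to a rich subfamily and then embedding greedily is a standard device for degenerate Tur\'an problems; see~\cite{ES70,GJN22} for related arguments.

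\begin{lemma}\label{lem:deletion}
Let $\mathcal{U}$ be a family of cells with no rich subfamily. Then $|\mathcal{U}|$ is at most $h^2$ times the number of sets of $2r-1$ vertices that lie in a member of $\mathcal{U}$.
\end{lemma}

\begin{proof}
While members remain, some set of $2r-1$ vertices lies in at least one and fewer than $h^2$ of them. Delete these members and repeat. No set is used twice.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $F$ be an $H$-free subgraph of $G_t[X,Y]$ and let $\mathcal{K}$ be a rich family of cells of $F$. Then each side of each member of $\mathcal{K}$ is contained in a block at time $t+1$.
\end{lemma}

\begin{proof}
Join each cell of $T$ to the cell from which it was made. This gives a tree on the cells, in which adjacent cells share $2r-1$ vertices and the cells containing any one vertex form a subtree. It follows that the construction of $T$ can be started from any of its cells.

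Any bipartite $r$-tree with at most $h^2$ vertices can be embedded in $F$ so that its first cell is mapped in any prescribed way onto a member of $\mathcal{K}$, and every cell is mapped to a member. Indeed, there are at least $h^2$ candidates for the image of each new vertex, and fewer than $h^2$ vertices have been used. In particular, $F$ contains $T$. Since $F$ is $H$-free, $uv$ is not an edge of $T$, and so no cell of $T$ contains both $u$ and $v$.

Let $C$ be the cell containing $u$ that is closest to the cells containing $v$, and let $C'$ be the next cell on the path towards them. Then $C\cap C'=C-u$. Removing the edge $CC'$ from the tree of cells splits $T$ into two bipartite $r$-trees, $T_u\supseteq C$ and $T_v\supseteq C'$, whose intersection is $C-u$. The vertex $u$ lies only in $T_u$ and the vertex $v$ lies only in $T_v$. Form $T^*$ from $h$ copies of $T_u$ and $h$ copies of $T_v$ by identifying all of their copies of $C-u$. Every copy of $C$ or $C'$ differs from the first copy of $C$ in at most one vertex, so $T^*$ is a bipartite $r$-tree that can be started from that cell. It has at most $h^2$ vertices.

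Let $S$ be a side of a member of $\mathcal{K}$. Embed $T^*$ in $F$ so that the side of $C$ not containing $u$ is mapped to $S$. Let $u_1,\ldots,u_h$ and $v_1,\ldots,v_h$ be the images of the copies of $u$ and $v$. For all $i$ and $j$, the $i$th copy of $T_u$ and the $j$th copy of $T_v$ form a copy of $T$, and so $u_iv_j$ is an edge of $G_{t+1}$. Also, each $u_i$ is adjacent to all of $S$. Therefore, $S\cup\{u_1,\ldots,u_h,v_1,\ldots,v_h\}$ is a block at time $t+1$.
\end{proof}

\section{Structure of slow processes}\label{sec:structure}

In this section, $(G_t)$ is an $H$-process on $n$ vertices with running time $\tau$. At each of the times $14,28,\ldots,14\lfloor\tau/14\rfloor$, select one edge that is added. Choose a partition $(X,Y)$ of the vertices so that at least half of the selected edges lie between $X$ and $Y$. Let these edges be $e_1,\ldots,e_m$, added at times $t_1<\cdots<t_m$, so that
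\begin{equation}\label{eq:m}
m\geq \tfrac12\lfloor \tau/14\rfloor \qquad\text{and}\qquad t_{i+1}\geq t_i+14 \text{ for } 1\leq i<m.
\end{equation}
For $0\leq i\leq m$, let $F_i$ be the graph on $X\cup Y$ with edges $e_1,\ldots,e_i$. The graph $F_m$ is $H$-free, as otherwise the last edge of a copy of $H$ would have been added earlier than it was. The aim is to show that $F_m$ has $O(n^r)$ stars with $r$ edges and centre in $X$.

\subsection{Classes of $r$-sets}\label{sec:classes}

The blocks are tracked by partitions $\mathcal{P}_0,\ldots,\mathcal{P}_m$ of the collection of all $r$-sets into \emph{classes}. A class is either \emph{covered} or \emph{uncovered}, and its members are described in the same way. An uncovered class consists of a single $r$-set. Each covered class of $\mathcal{P}_i$ is assigned a block at time $t_i+12$ that contains all of its members.

In $\mathcal{P}_0$, every class is uncovered. For $i\geq1$, the partition $\mathcal{P}_i$ is obtained from $\mathcal{P}_{i-1}$ in \emph{round $i$}, which has two stages.

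\begin{enumerate}[(1)]
\item Define a graph $\Gamma_i$ on the classes of $\mathcal{P}_{i-1}$. Two distinct classes are adjacent if at least one of them is covered and some cell of $F_i$ has one side in each. The non-isolated vertices of $\Gamma_i$ can be partitioned into stars with at least two vertices each, by taking a minimal set of edges that meets them all. Unite the classes in each star into one covered class.
\item Any $r$-set that is still uncovered, and is a side of a member of a rich family of cells of $F_i$, becomes a covered class on its own.
\end{enumerate}

The required blocks exist. Indeed, by \eqref{eq:m}, the sets assigned to $\mathcal{P}_{i-1}$ are blocks at time $t_i-2$, and so at all later times. Lemma~\ref{lem:merge} with $t=t_i$ then provides a block for each class formed in stage (1), and Lemma~\ref{lem:seed} provides one for each class covered in stage (2).

Let $\gamma_i$ be the number of non-isolated vertices of $\Gamma_i$. The number of classes falls by at least $\gamma_i/2$ in round $i$, and there are at most $n^r$ classes at the start. Hence,
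\begin{equation}\label{eq:mergers}
\sum_{i=1}^m\gamma_i\leq 2n^r.
\end{equation}

For an $r$-set $S$, let $\rho(S)$ be the round in which $S$ becomes covered, with $\rho(S)=\infty$ if there is none. Let $D(S)$ be the number of common neighbours of $S$ in $F_{\rho(S)}$, where $F_\infty=F_m$. Since only one edge arrives in each round, $S$ gains at most one common neighbour in each round. The common neighbours gained up to round $\rho(S)$ and those gained afterwards are counted separately.

\subsection{Uncovered sets}\label{sec:uncovered}

The first proposition shows that, on average, an $r$-set has only a bounded number of common neighbours by the time it is covered.

\begin{proposition}\label{prop:early}
There is a constant $c=c(r,h)$ such that $\sum_S D(S)\leq cn^r$, where the sum is over all $r$-sets.
\end{proposition}

\begin{proof}
Say that a cell of $F_m$ is \emph{completed} in round $i$ if $e_i$ is its last edge. Call it \emph{early} if at least one of its sides is still uncovered at the end of that round, and let $\mathcal{U}$ be the family of early cells.

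The family $\mathcal{U}$ has no rich subfamily. Otherwise, take a member of such a subfamily that is completed last, in round $i$, say. The whole subfamily consists of cells of $F_i$, so by stage (2) both sides of this member are covered at the end of round $i$, a contradiction.

Suppose that an early cell is completed in round $i$. If either side had been covered at the start of that round, then both would be covered after stage (1). Thus, $i\leq\rho(S)$ for each of its two sides $S$. It follows that any $2r-1$ vertices of an early cell consist of an $r$-set $S$ together with $r-1$ of its common neighbours in $F_{\rho(S)}$. By Lemma~\ref{lem:deletion},
\[
|\mathcal{U}|\leq h^2\sum_S\binom{D(S)}{r-1}.
\]

On the other hand, $S$ gains at least $D(S)-1$ common neighbours before round $\rho(S)$, and any $r$ of these form an early cell with $S$. Each cell is counted at most twice in this way, and so
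\begin{equation}\label{eq:balance}
\sum_S\left(\binom{D(S)-1}{r}-2h^2\binom{D(S)}{r-1}\right)\leq 0.
\end{equation}
There is a constant $c>0$ such that $\binom{D-1}{r}-2h^2\binom{D}{r-1}\geq D-c$ for every integer $D\geq0$. For $r=1$ this is immediate, and for $r\geq2$ it holds because the left side grows like $D^r/r!$. Substituting into \eqref{eq:balance} gives the result.
\end{proof}

\subsection{Covered sets}\label{sec:covered}

Let $S\subseteq Y$ be an $r$-set and let $x\in X$ become a common neighbour of $S$ in round $i$. Call the pair $(x,S)$ \emph{late} if $i>\rho(S)$ and $S$ has at least $r-1$ common neighbours in $F_{i-1}$. The second condition says that $S$ was already the larger side of a copy of $K_{r,r-1}$.

\begin{proposition}\label{prop:late}
There are at most $2n^r$ late pairs.
\end{proposition}

\begin{proof}
By \eqref{eq:mergers}, it suffices to show that at most $\gamma_i$ late pairs arise in round $i$. Write $e_i=xy$ with $x\in X$ and $y\in Y$. Each such pair is $(x,S)$, where $y\in S$ and the other $r-1$ vertices of $S$ are neighbours of $x$ in $F_{i-1}$.

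Fix one of these pairs. The class of $S$ in $\mathcal{P}_{i-1}$ is covered, and its block $W$ is a block at time $t_i-2$ that contains $y$. The edge $xy$ is absent from $G_{t_i-1}$. Therefore, $x\notin W$ and, by Lemma~\ref{lem:absorb}(a),
\begin{equation}\label{eq:closed}
\text{$x$ has at most $r-1$ neighbours in $W\cap Y$ in the graph $G_{t_i-2}$.}
\end{equation}

Let $R$ consist of $x$ and $r-1$ common neighbours of $S$ in $F_{i-1}$. Then $R$ and $S$ are the sides of a cell of $F_i$. As $x\notin W$, they are in different classes of $\mathcal{P}_{i-1}$, and so the class of $S$ is not isolated in $\Gamma_i$.

Suppose that $(x,S')$ is a second late pair arising in round $i$, with $S'$ in the same class as $S$. Then $(S\cup S')\setminus\{y\}$ is a set of at least $r$ vertices of $W\cap Y$, all adjacent to $x$ in $F_{i-1}\subseteq G_{t_i-2}$. This contradicts \eqref{eq:closed}. Thus, the late pairs of round $i$ give distinct non-isolated vertices of $\Gamma_i$, as required.
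\end{proof}

These two propositions give the general upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Count the pairs $(x,S)$ in which $S\subseteq Y$ is an $r$-set and $x$ is a common neighbour of $S$ in $F_m$. For each $S$, at most $D(S)+r-1$ of these pairs are not late. Writing $d(x)$ for the degree of $x$ in $F_m$, Propositions~\ref{prop:early} and~\ref{prop:late} give
\[
\sum_{x\in X}\binom{d(x)}{r}\leq (c+r+1)n^r.
\]
Since $r!\binom{d}{r}\geq\max\{d-r+1,0\}^r$, H\"older's inequality shows that
\[
m=\sum_{x\in X}d(x)\leq (r-1)n+\big(r!\,(c+r+1)\big)^{1/r}n^{2-1/r}.
\]
By \eqref{eq:m}, $\tau=O(n^{2-1/r})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
Let $H_0$ be the graph that remains after the deletion. If $H_0$ has a cycle, let $uv$ be an edge of that cycle, and otherwise let $uv$ be any edge of $H$. After adding a new vertex to each part, the forest $H_0-uv$ extends to a tree with the same bipartition. This tree is a bipartite $1$-tree whose cells are its edges. Take $r-1$ further vertices in each part and add all of them to every cell. The result is a bipartite $r$-tree that contains $H-uv$, with $u$ and $v$ in different parts, and Theorem~\ref{thm:general} applies.
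\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:kss}]
Deleting $s-2$ vertices from each part of $K_{s,s}$ leaves a $4$-cycle, so Theorem~\ref{thm:kss} is Corollary~\ref{cor:cycle} with $r=s-1$. Deleting two antipodal vertices of $Q_3$, which lie in different parts, leaves a $6$-cycle. Hence, Corollary~\ref{cor:cycle} with $r=2$ gives both upper bounds in Theorem~\ref{thm:main}. The lower bounds follow from Theorem~\ref{thm:const-cube} and from Theorem~\ref{thm:const-k33}, applied with $q$ the largest odd power of $5$ such that $25q^2\leq n$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:kss} is shown here to be sharp only for $s=3$. The next case is whether $M_{K_{4,4}}(n)=\Theta(n^{5/3})$, for which the known $K_{3,3}$-free graphs with $\Omega(n^{5/3})$ edges are natural candidates for the set of marked edges. In view of \eqref{eq:density} and Theorem~\ref{thm:general}, one could also ask whether $M_H(n)=O(\ex(n,H-e)+n)$ for every bipartite graph $H$ and every edge $e$ of $H$. The proof above depends on the fact that a rich family of cells gives rise to a block, and a replacement for this would be needed in general. Finally, it would be interesting to know whether $M_{K_{3,3}}(n)/n^{3/2}$ tends to a limit and, if so, to find it.

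\end{document}
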